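\documentclass[oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Counting singular values of commutators]{Counting singular values and Schatten class membership of commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For singular integral operators $T$ on $\R^n$ with H\"older continuous kernels, Wei and Zhang characterized the membership of $[T,M_b]$ in $S_p$ and $S_{n,\infty}$ by Besov and Sobolev conditions on $b$. We give a short proof of their theorems, for all parameters, from textbook facts. It rests on two inequalities comparing the number of singular values above a level with the number of dyadic cubes on which $b$ oscillates by more than that level. No dyadic representation, paraproduct, median or operator interpolation theorem is used. We also note that the range of $p$ on the real line is optimal.
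\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The commutator of the Hilbert transform with a multiplication operator splits into two Hankel operators, and Peller \cite{Pe} showed that the Schatten norms of Hankel operators are Besov norms of their symbols. In several variables, the study of commutators began with the $BMO$ theorem of Coifman, Rochberg and Weiss \cite{CRW}. Their Schatten norms were then computed by Janson and Wolff \cite{JW} and by Rochberg and Semmes \cite{RS89} for smooth kernels, and by Wei and Zhang \cite{WZ} for general ones. Our purpose is to give an elementary proof of the results of \cite{WZ}.

We begin with the setting. Let $T$ be a bounded operator on $L_2(\R^n)$ such that $Tf(x)=\int K(x,y)f(y)\,dy$ for a.e.\ $x\notin\operatorname{supp}f$. The complex-valued kernel $K$ is assumed to satisfy, for some $\alpha\in(0,1]$,
\begin{equation}\label{standard}
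\begin{cases}
\displaystyle |K(x,y)|\le \frac{C_K}{|x-y|^n}, & x\ne y,\\[2mm]
\displaystyle |K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le \frac{C_K|x-x'|^\alpha}{|x-y|^{n+\alpha}}, & |x-y|>2|x-x'|.
\end{cases}
\end{equation}
Throughout, $b$ is a locally integrable complex-valued function, $M_b$ is multiplication by $b$, and $C_{T,b}=TM_b-M_bT$. The Besov space $\pmb{B}_p(\R^n)$ and the Sobolev space $\dot W^1_n(\R^n)$ are given by the seminorms
\[
\|b\|_{\pmb{B}_p}=\Big(\iint_{\R^n\times\R^n}\frac{|b(x)-b(y)|^p}{|x-y|^{2n}}\,dx\,dy\Big)^{1/p},
\qquad \|b\|_{\dot W^1_n}=\|\nabla b\|_{L_n}.
\]

There are two classical results in dimension $n\ge2$. The first is from \cite{JW}.

\begin{thm}
Let $n\ge 2$, and let $T\neq0$ be a principal value convolution whose kernel is smooth off the origin, homogeneous of degree $-n$ and of mean zero on spheres. Then $C_{T,b}\in S_p$ is equivalent to $b\in\pmb{B}_p(\R^n)$ when $n<p<\infty$, and to $b$ being constant when $0<p\le n$.
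\end{thm}

The second combines work of Rochberg and Semmes \cite{RS88,RS89} and of Connes, Sullivan and Teleman \cite{CST}; see also \cite{LMSZ,Fr}.

\begin{thm}
Let $n\ge2$ and let $T$ be a Riesz transform. Then $\|C_{T,b}\|_{S_{n,\infty}}\approx\|b\|_{\dot W^1_n}$.
\end{thm}

We shall prove the following extensions, which are due to Wei and Zhang. Non-degenerate kernels are defined in Section \ref{sec:nec}. Define $p_0<2$ by
\[
\frac1{p_0}=\frac12+\frac\alpha n .
\]

\begin{thm}\label{strong}
Let $n\ge1$ and $1<p<\infty$, and let $T\in B(L_2(\R^n))$ satisfy \eqref{standard}.
\begin{enumerate}
\item Sufficiency: If $p>p_0$ and $b\in\pmb{B}_p(\R^n)$, then $C_{T,b}\in S_p$ and $\|C_{T,b}\|_{S_p}\lesssim\|b\|_{\pmb{B}_p}$.
\item Necessity: Let $K$ be non-degenerate. If $C_{T,b}\in S_p$, then $\|b\|_{\pmb{B}_p}\lesssim\|C_{T,b}\|_{S_p}$. If $n\ge2$ and $C_{T,b}\in S_q$ for some $0<q\le n$, then $b$ is constant.
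\end{enumerate}
Hence $\|C_{T,b}\|_{S_p}\approx\|b\|_{\pmb{B}_p}$ whenever $K$ is non-degenerate and $p>p_0$.
\end{thm}

\begin{thm}\label{weak}
Let $n\ge2$, and let $T\in B(L_2(\R^n))$ satisfy \eqref{standard}.
\begin{enumerate}
\item Sufficiency: If $b\in\dot W^1_n(\R^n)$, then $C_{T,b}\in S_{n,\infty}$ and $\|C_{T,b}\|_{S_{n,\infty}}\lesssim\|b\|_{\dot W^1_n}$.
\item Necessity: If $K$ is non-degenerate and $C_{T,b}\in S_{n,\infty}$, then $b\in\dot W^1_n(\R^n)$ and $\|b\|_{\dot W^1_n}\lesssim\|C_{T,b}\|_{S_{n,\infty}}$.
\end{enumerate}
Hence $\|C_{T,b}\|_{S_{n,\infty}}\approx\|b\|_{\dot W^1_n}$ whenever $K$ is non-degenerate.
\end{thm}

The condition $p>p_0$ holds for all $p\ge2$, and for all $p>1$ if $n=1$ and $\alpha\ge1/2$. So these statements contain every case of \cite[Theorems 1.3 and 1.4]{WZ}. Our constants depend on $T$ only through its kernel, so the $BMO$ norms of $T(1)$ and $T^*(1)$ do not appear. Wei and Zhang left open whether sufficiency holds for all $p>1$ when $n=1$ and $\alpha<1/2$. A classical example shows that it fails for $p\le p_0$ (Subsection \ref{sec:sharp}).

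In \cite{WZ} the necessity parts are deduced from a third theorem, proved there with $1/16$ in place of $1/4$. The constant $1/4$ is due to Baringhaus and Gr\"ubel \cite{BG}.

\begin{thm}\label{median}
Let $(I,\mu)$ be a finite measure space and let $b:I\to\C$ be measurable. There are two perpendicular lines in $\C$ such that $\mu(b^{-1}(\Gamma))\ge\mu(I)/4$ for each of the four closed quadrants $\Gamma$ that they bound.
\end{thm}

We do not use Theorem \ref{median}, but we include a short proof so as to cover all three main results of \cite{WZ}.

Let us compare our proof with the existing ones. For sufficiency, Wei and Zhang write $T$ as an average of dyadic shifts and paraproducts, by Hyt\"onen's representation theorem \cite{H12}, and estimate the commutator with each piece. This method was extended to metric spaces in \cite{H24} and to matrix weights in \cite{HQ}. For exponents larger than $2$ there is a much shorter route, found by Janson and Wolff \cite{JW} and based on Russo's inequality \cite{Ru} and interpolation. Hyt\"onen \cite{H26} recently showed that it also gives Theorem \ref{weak}(1) for $n\ge3$. That route uses only the size of $K$, and it reaches neither $S_{2,\infty}$ in the plane nor $S_p$ with $p<2$ on the line. To our knowledge, for H\"older kernels these two cases have so far required the dyadic representation. For necessity, the complex median method was simplified by Hyt\"onen and Wu \cite{HW}, and an alternative to it is the approximate weak factorization of \cite{H21}. In \cite{WZ,H24,HQ} such a local estimate is combined with the theory of nearly weakly orthonormal sequences \cite{RS89} and with trace duality.

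We now describe our method. Let $N(t,A)$ be the number of singular values of $A$ larger than $t$, and let $\omega_r(b;Q)$ be the $L_r$ mean oscillation of $b$ around a dyadic cube $Q$. We prove, for $t>0$ and $r>2$,
\begin{gather}
N(t,C_{T,b})\lesssim\sum_{Q}\min\Big\{\Big(\frac{\omega_r(b;Q)}{t}\Big)^{p_0},\Big(\frac{\omega_r(b;Q)}{t}\Big)^{r}\Big\},\label{U}\\
\#\{Q:\omega_1(b;Q)>Ct\}\lesssim\frac1t\sum_{j:\,s_j>t}s_j,\label{L}
\end{gather}
where $s_j$ are the singular values of $C_{T,b}$, and $K$ is non-degenerate in \eqref{L}. For \eqref{U} we cut the kernel of $C_{T,b}$ into Whitney boxes. On the boxes where $b$ oscillates by at most $t$, we use only the size of $K$. On each remaining box we replace $K$ by a step function of $y$, with a mesh dictated by the oscillation. This one argument serves all dimensions, all exponents on either side of $2$, and both the strong and the weak type.

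Inequality \eqref{U}, with this sorting of the boxes, is the main new point, and its ingredients have well-known sources. Whitney decompositions of kernels and sequences of oscillations come from Rochberg and Semmes \cite{RS88,RS89}. Estimating singular values by piecewise approximation of a kernel is the method of Birman and Solomyak \cite{BS}. Lemma \ref{split} is a form of the Janson--Wolff estimate, which we prove directly by separating a bounded part from a Hilbert--Schmidt part, in the manner of Cwikel \cite{Cw}. Lemma \ref{test} uses the absorption idea of \cite{H21}. The passage from it to \eqref{L} is a distributional form of a maximal function argument of \cite{RS89}; compare \cite{H24,H26}. The function space results of Section \ref{sec:osc} are known \cite{RS88,RS89,CST,Fr}, and we prove them along the usual lines to keep the paper self-contained.

The paper is arranged as follows. Section \ref{sec:pre} fixes notation, Section \ref{sec:key} contains three elementary lemmas, and Section \ref{sec:osc} expresses Besov and Sobolev norms by oscillations. The two halves of Theorem \ref{strong} are proved in Sections \ref{sec:suff} and \ref{sec:nec}, Theorem \ref{weak} in Section \ref{sec:weak}, and Theorem \ref{median} in Section \ref{sec:median}.

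The constants in $\lesssim$ and $\approx$ depend only on $n$, on the exponents involved, and on the kernel constants $\alpha$, $C_K$ and $c_0$ (see Definition \ref{nondeg}).

\section{Preliminaries}\label{sec:pre}

\subsection{The Schatten classes}
For a family $a=(a_i)$ of nonnegative numbers, put $\|a\|_{\ell_{p,\infty}}^p=\sup_{t>0}t^p\,\#\{i:a_i>t\}$. The $S_p$ and $S_{p,\infty}$ norms of a compact operator on $L_2(\R^n)$ are the $\ell_p$ and $\ell_{p,\infty}$ norms of its singular values. For a bounded operator $A$ let
\[
N(t,A)=\inf\{\rank F:\|A-F\|\le t\}.
\]
If this is finite for all $t>0$, then $A$ is compact and $N(t,A)$ is the number of its singular values larger than $t$. In particular $N(1,H)\le\|H\|_{S_2}^2$, and therefore
\begin{equation}\label{FHE}
N(1+s,\,F+H+E)\le\rank F+\|H\|_{S_2}^2\qquad\text{if }\|E\|\le s.
\end{equation}
Recall that the $S_2$ norm of an integral operator is the $L_2$ norm of its kernel $k$. By the Schur test, its operator norm is at most $\sup_x\int(|k(x,y)|+|k(y,x)|)\,dy$.

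\subsection{Dyadic cubes and mean oscillations}
Cubes are half-open with sides parallel to the axes. We write $\ell(I)$ for the side length of a cube $I$, $\kappa I$ for its concentric dilate, and $b_I=\fint_Ib$ for the mean of $b$ on $I$. The maximal operator $Mf(x)=\sup_{I\ni x}\fint_I|f|$ is bounded on $L_q$ for $q>1$.

Let $\D$ be the family of standard dyadic cubes, and let $\hat Q$ be the parent of $Q\in\D$. For fixed $y$, the cubes $3Q$ with $y\in Q\in\D$ are nested, with intersection $\{y\}$ and union $\R^n$. So the \emph{Whitney boxes}
\[
W_Q=(3\hat Q\setminus 3Q)\times Q,\qquad Q\in\D,
\]
form a partition of $\{(x,y):x\ne y\}$. Note that $W_Q\subset7Q\times7Q$, and $|x-y|\ge\ell(Q)$ on $W_Q$.

For $1\le r<\infty$ define
\[
\omega_r(b;Q)=\Big(\fint_{7Q}\fint_{7Q}|b(x)-b(y)|^r\,dx\,dy\Big)^{1/r},\qquad
\omega_r(b)=\big(\omega_r(b;Q)\big)_{Q\in\D}.
\]
This quantity is a seminorm in $b$ and increases with $r$. For every $c\in\C$,
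\begin{equation}\label{osc}
\Big(\fint_{7Q}|b-b_{7Q}|^r\Big)^{1/r}\le\omega_r(b;Q)\le2\Big(\fint_{7Q}|b-c|^r\Big)^{1/r}.
\end{equation}
The two properties of $W_Q$ noted above give
\begin{equation}\label{box}
\iint_{W_Q}\frac{|b(x)-b(y)|^r}{|x-y|^{2n}}\,dx\,dy\lesssim\omega_r(b;Q)^r .
\end{equation}

\subsection{The meaning of the commutator}
Under the hypotheses of the sufficiency parts, $b$ will be locally square integrable. Then $C_{T,b}f=T(bf)-b\,Tf$ makes sense for bounded $f$ with compact support, and we extend it by density. In the necessity parts $b$ is only locally integrable. There we use nothing about the definition of $C_{T,b}$ except that
\begin{equation}\label{off}
\la C_{T,b}f,g\ra=\iint(b(y)-b(x))K(x,y)f(y)\overline{g(x)}\,dy\,dx
\end{equation}
for bounded $f,g$ with disjoint compact supports.

\section{Some key lemmas}\label{sec:key}

The first lemma turns inequalities such as \eqref{U} and \eqref{L} into norm estimates.

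\begin{lem}\label{scalar}
Let $0<u<p<v<\infty$. Suppose that two families $a=(a_i)$ and $c=(c_j)$ of nonnegative numbers satisfy
\[
\#\{i:a_i>t\}\lesssim\sum_j\min\{(c_j/t)^u,(c_j/t)^v\}\qquad\text{for all }t>0.
\]
Then $\|a\|_{\ell_p}\lesssim\|c\|_{\ell_p}$ and $\|a\|_{\ell_{p,\infty}}\lesssim\|c\|_{\ell_{p,\infty}}$.
\end{lem}

\begin{proof}
Integrate against $t^{p-1}dt$. The left side gives $\|a\|_{\ell_p}^p/p$, and the $j$-th term on the right gives $(\frac1{p-u}+\frac1{v-p})c_j^p$. For the second assertion, note that at most $(2^kt)^{-p}\|c\|_{\ell_{p,\infty}}^p$ indices satisfy $2^kt<c_j\le2^{k+1}t$, and that $\sum_{k\in\mathbb Z}2^{-kp}\min\{2^{ku},2^{kv}\}<\infty$.
\end{proof}

The second lemma counts dyadic cubes.

\begin{lem}\label{count}
For every measurable $h:\R^n\to[0,\infty]$ and every $t>0$,
\[
\#\Big\{Q\in\D:|Q|\inf_Qh>t\Big\}\le\frac2t\int_{\R^n}h.
\]
\end{lem}

\begin{proof}
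The left side is the integral of $\sum\one_Q/|Q|$, the sum being over the cubes in question. At a point $x$, the nonzero terms of this sum are distinct powers of $2$, all smaller than $h(x)/t$. So they add up to at most $2h(x)/t$.
\end{proof}

The third lemma splits a kernel into a Hilbert--Schmidt part and a bounded part.

\begin{lem}\label{split}
Let $2<r<\infty$, and let $k$ be a measurable kernel with
\[
\Lambda(k):=\iint|k(x,y)|^r|x-y|^{n(r-2)}\,dx\,dy<\infty .
\]
Then $|k|$ is the kernel of a bounded operator on $L_2(\R^n)$, and the operator with kernel $k$ can be written as $H+E$ with $\|H\|_{S_2}^2\lesssim\Lambda(k)$ and $\|E\|\lesssim1$.
\end{lem}

\begin{proof}
Put $\tilde k(x,y)=|k(x,y)|+|k(y,x)|$ and
\[
g(x)=\int\tilde k(x,y)^r|x-y|^{n(r-2)}\,dy,\qquad\rho(x)=g(x)^{-1/n}.
\]
Then $\int g\le2^r\Lambda(k)$. By H\"older's inequality,
\begin{align*}
\int_{|x-y|<\rho(x)}\tilde k(x,y)\,dy
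&\le g(x)^{\frac1r}\Big(\int_{|z|<\rho(x)}|z|^{-n\frac{r-2}{r-1}}dz\Big)^{1-\frac1r}
\approx g(x)^{\frac1r}\rho(x)^{\frac nr}=1,\\
\int_{|x-y|\ge\rho(x)}\tilde k(x,y)^2\,dy
&\le g(x)^{\frac2r}\Big(\int_{|z|\ge\rho(x)}|z|^{-2n}dz\Big)^{1-\frac2r}
\approx g(x).
\end{align*}
If $g(x)$ is $0$ or $\infty$, the left sides are trivially at most $1$ and $g(x)$ respectively. Let the kernel of $E$ be the restriction of $k$ to $\{|x-y|<\min(\rho(x),\rho(y))\}$, and let the kernel of $H$ be the rest of $k$. The first estimate and the Schur test give $\|E\|\lesssim1$. The second, with the symmetry of $\tilde k$, gives $\|H\|_{S_2}^2\lesssim\int g$. The same argument applies to $|k|$.
\end{proof}

\section{Mean oscillations, Besov spaces and Sobolev spaces}\label{sec:osc}

This section does not involve the operator $T$. We treat Besov spaces first.

\begin{lem}\label{besov}
If $1<p\le r<\infty$, then $\|b\|_{\pmb{B}_p}\approx\|\omega_1(b)\|_{\ell_p}\approx\|\omega_r(b)\|_{\ell_p}$.
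\end{lem}

\begin{proof}
Summing \eqref{box} with exponent $p$ gives $\|b\|_{\pmb{B}_p}\lesssim\|\omega_p(b)\|_{\ell_p}\le\|\omega_r(b)\|_{\ell_p}$. Next, $x,y\in7Q$ forces $\ell(Q)\gtrsim|x-y|$, and holds for at most $7^n$ cubes of each size. Hence
\[
\|\omega_1(b)\|_{\ell_p}^p\le\|\omega_p(b)\|_{\ell_p}^p=\iint|b(x)-b(y)|^p\sum_{Q:\,x,y\in7Q}|7Q|^{-2}\,dx\,dy\lesssim\|b\|_{\pmb{B}_p}^p .
\]

It remains to show that $\|\omega_r(b)\|_{\ell_p}\lesssim\|\omega_1(b)\|_{\ell_p}$. For $Q\in\D$ and $j\ge0$, let $\D_j(Q)$ be the partition of $7Q$ into dyadic cubes of side $2^{-j}\ell(Q)$. Let $\beta_j$ be the function on $7Q$ equal to $b_R$ on each $R\in\D_j(Q)$, and let $\beta_{-1}=b_Q$. On $R\in\D_j(Q)$ we have $\beta_j-\beta_{j-1}=b_R-b_{R'}$, where $R'=\hat R$ if $j\ge1$ and $R'=Q$ if $j=0$. In both cases $R'\subset7R$ and $|R'|\ge|R|$, so $|b_R-b_{R'}|\le7^{2n}\omega_1(b;R)$. By Lebesgue's differentiation theorem, $b-b_Q=\sum_{j\ge0}(\beta_j-\beta_{j-1})$ a.e.\ on $7Q$. Thus \eqref{osc}, Minkowski's inequality and $p\le r$ yield
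\[
\omega_r(b;Q)\lesssim\sum_{j\ge0}\Big(2^{-jn}\sum_{R\in\D_j(Q)}\omega_1(b;R)^r\Big)^{1/r}
\le\sum_{j\ge0}2^{-jn/r}\Big(\sum_{R\in\D_j(Q)}\omega_1(b;R)^p\Big)^{1/p}.
\]
For fixed $j$, each $R\in\D$ belongs to $\D_j(Q)$ for exactly $7^n$ cubes $Q$. Taking the $\ell_p$ norm in $Q$ gives the claim.
\end{proof}

For Sobolev spaces we use the Sobolev--Poincar\'e inequality (see \cite[Chapter 4]{Zi}): if $1<s<n$ and $1/s^*=1/s-1/n$, then for every cube $I$ and every $b\in W^1_s(I)$,
\[
\Big(\fint_I|b-b_I|^{s^*}\Big)^{1/s^*}\lesssim\ell(I)\Big(\fint_I|\nabla b|^s\Big)^{1/s}.
\]

\begin{lem}\label{sobolev}
Let $n\ge2$.
\begin{enumerate}
\item If $b\in\dot W^1_n(\R^n)$, then $\|\omega_{2n}(b)\|_{\ell_{n,\infty}}\lesssim\|\nabla b\|_{L_n}$.
\item If $b\in C^1(\R^n)$, then $\displaystyle\|\nabla b\|_{L_n}^n\lesssim\liminf_{t\to0}\,t^n\,\#\{Q\in\D:\omega_1(b;Q)>t\}$.
\end{enumerate}
\end{lem}

\begin{proof}
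(1) Take $s=2n/3$, so that $s^*=2n$, and put $h=(M(|\nabla b|^s))^{3/2}$. The Sobolev--Poincar\'e inequality on $7Q$ gives $\omega_{2n}(b;Q)^n\lesssim|Q|\inf_Qh$. Since $M$ is bounded on $L_{3/2}$, we have $\int h\lesssim\|\nabla b\|_{L_n}^n$. Now apply Lemma \ref{count}.

(2) The quantity under the lower limit is the integral of
\[
G_t=t^n\sum_{Q:\,\omega_1(b;Q)>t}\frac{\one_Q}{|Q|}.
\]
For a linear function $l(y)=v\cdot y$, the ratio $\omega_1(l;Q)/\ell(Q)$ does not depend on $Q$ and is a norm in $v\in\C^n$. So it is at least $2c|v|$ for some $c=c(n)>0$. Fix $x$ with $\nabla b(x)\ne0$. By differentiability at $x$, we get $\omega_1(b;Q)\ge c\,\ell(Q)|\nabla b(x)|$ for all sufficiently small $Q\ni x$. When $t$ is small, this applies to the dyadic cube $Q\ni x$ with $t<c\,\ell(Q)|\nabla b(x)|\le2t$, and so $G_t(x)\ge t^n/|Q|\ge(c|\nabla b(x)|/2)^n$. Fatou's lemma concludes the proof.
\end{proof}

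\section{Proof of the sufficiency of Theorem \ref{strong}}\label{sec:suff}

We first establish \eqref{U}.

\begin{prop}\label{upper}
Let $2<r<\infty$, and suppose that $\omega_r(b)\in\ell_r$. Then $C_{T,b}$ extends to a compact operator on $L_2(\R^n)$, and \eqref{U} holds for all $t>0$.
\end{prop}

\begin{proof}
Write $\lambda_Q=\omega_r(b;Q)$ and $k(x,y)=(b(y)-b(x))K(x,y)$. Since each $\lambda_Q$ is finite, $b$ is locally in $L_r$. By the size estimate for $K$ and \eqref{box},
\begin{equation}\label{Lam}
\Lambda(k\one_{W_Q})\lesssim\lambda_Q^r .
\end{equation}
Hence $\Lambda(k)<\infty$, and by Lemma \ref{split} both $|k|$ and $k$ are kernels of bounded operators. Let $A$ be the operator with kernel $k$.

\smallskip
\noindent\emph{Step 1: $C_{T,b}=A$.}
Let $f,g$ have compact support, with $|f|,|g|\le1$. For $Q\in\D$, the functions $C_{T,b}(f\one_Q)$ and $A(f\one_Q)$ agree a.e.\ outside $Q$, by the kernel representation of $T$. So for every $j\ge0$,
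\[
\la(C_{T,b}-A)f,g\ra=\sum_{\ell(Q)=2^{-j}}\la C_{T,b}(f\one_Q),g\one_Q\ra-\sum_{\ell(Q)=2^{-j}}\la A(f\one_Q),g\one_Q\ra .
\]
The second sum is bounded by the integral of $|k(x,y)f(y)g(x)|$ over $|x-y|\le\sqrt n\,2^{-j}$, which tends to $0$ as $j\to\infty$. In each term of the first sum we may replace $b$ by $b-b_{7Q}$, so this term is at most
\[
2\|T\|\,\|(b-b_{7Q})\one_Q\|_{L_2}|Q|^{1/2}\lesssim\|T\|\,\lambda_Q|Q|
\]
in absolute value. Only cubes meeting $\operatorname{supp}f$ contribute, and their total volume is bounded in $j$. Also $\sup_{\ell(Q)=2^{-j}}\lambda_Q\to0$, because $\sum\lambda_Q^r<\infty$. So the first sum tends to $0$ as well, and $C_{T,b}f=Af$.

\smallskip
\noindent\emph{Step 2: the boxes with $\lambda_Q\le1$.}
Apply Lemma \ref{split} to the restriction of $k$ to the union of these boxes. By \eqref{Lam}, the corresponding operator is $H_0+E$, where
\[
\|H_0\|_{S_2}^2\lesssim\sum_{\lambda_Q\le1}\lambda_Q^r,\qquad\|E\|\lesssim1 .
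\]

\smallskip
\noindent\emph{Step 3: the boxes with $\lambda_Q>1$.}
There are finitely many of these. Fix one, let $m=\lceil\lambda_Q^{p_0/n}\rceil$, and cut $Q$ into $m^n$ congruent cubes $R$ with centers $y_R$. For $x\notin3Q$ and $y\in R$,
\[
|K(x,y)-K(x,y_R)|\lesssim\Big(\frac{|y-y_R|}{\ell(Q)}\Big)^\alpha\frac1{|Q|}\lesssim\frac{m^{-\alpha}}{|Q|}.
\]
Here we use the second line of \eqref{standard} if $|y-y_R|<\ell(Q)/2$, and the first line otherwise. Define
\[
k_Q(x,y)=\sum_R\one_{3\hat Q\setminus3Q}(x)\,K(x,y_R)\,\big(b(y)-b(x)\big)\,\one_R(y).
\]
Each term is a kernel of rank at most $2$, so $k_Q$ has rank at most $2m^n\lesssim\lambda_Q^{p_0}$. Moreover $k_Q$ vanishes off $W_Q$, and by the definition of $p_0$,
\[
\iint_{W_Q}|k-k_Q|^2\lesssim m^{-2\alpha}\omega_2(b;Q)^2\le\lambda_Q^{2-2\alpha p_0/n}=\lambda_Q^{p_0}.
\]
The boxes are disjoint, so these squared errors add. Hence the restriction of $k$ to the boxes with $\lambda_Q>1$ is the kernel of an operator $F+H_1$ with
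\[
\rank F+\|H_1\|_{S_2}^2\lesssim\sum_{\lambda_Q>1}\lambda_Q^{p_0}.
\]

Altogether $C_{T,b}=F+(H_0+H_1)+E$. By \eqref{FHE} there is a constant $C$, independent of $b$, such that
\[
N(C,C_{T,b})\lesssim\sum_{Q\in\D}\min\{\lambda_Q^{p_0},\lambda_Q^r\}.
\]
Replacing $b$ by $Cb/t$ gives \eqref{U}. The right side of \eqref{U} is finite for every $t$, so $C_{T,b}$ is compact.
\end{proof}

\subsection{Proof of the sufficiency of Theorem \ref{strong}}
Let $p>\max\{1,p_0\}$ and $b\in\pmb{B}_p(\R^n)$, and take $r=2p$. By Lemma \ref{besov}, $\omega_r(b)\in\ell_p\subset\ell_r$. Proposition \ref{upper} and Lemma \ref{scalar}, with $u=p_0$ and $v=r$, give
\[
\|C_{T,b}\|_{S_p}\lesssim\|\omega_r(b)\|_{\ell_p}\approx\|b\|_{\pmb{B}_p},
\]
which is Theorem \ref{strong}(1). \qed

\subsection{Sharpness of the range on the real line}\label{sec:sharp}
Let $n=1$, $0<\alpha<1/2$ and $1<p\le p_0$. The Hardy--Littlewood series
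\[
h(x)=\sum_{m\ge1}m^{-\frac12-\alpha}e^{\mathrm im\log m}e^{\mathrm imx}
\]
converges uniformly to an $\alpha$-H\"older function \cite[Chapter V, \S4]{Zy}. Put $I=[0,2\pi]$ and $J=[4\pi,6\pi]$, and take $\psi\in C_c^\infty(\R^2)$ equal to $1$ on $J\times I$. The kernel $K(x,y)=\psi(x,y)h(x-y)$ satisfies \eqref{standard} and defines a bounded operator $T$. Choose $b\in C_c^\infty(\R)\subset\pmb{B}_p(\R)$ with $b=1$ on $I$ and $b=0$ on $J$. On $J\times I$ the kernel of $C_{T,b}$ is $h(x-y)$, so this block has singular values $2\pi m^{-1/p_0}$, $m\ge1$. Therefore $C_{T,b}\notin S_p$.

For a non-degenerate example, add a small multiple of $T$ to the Hilbert transform. The commutator of the latter with $M_b$ lies in $S_p$, by Theorem \ref{strong}(1) with $\alpha=1$.

\section{Proof of the necessity of Theorem \ref{strong}}\label{sec:nec}

\subsection{Non-degenerate kernels}
The following notion comes from \cite{H21}.

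\begin{defn}\label{nondeg}
A kernel satisfying \eqref{standard} is \emph{non-degenerate} if there is $c_0>0$ with the following property: for all $y\in\R^n$ and $\rho>0$, some point $x$ satisfies $|x-y|\ge\rho$ and $|K(x,y)|\ge1/(c_0\rho^n)$.
\end{defn}

The definition in \cite{WZ} also lists the kernels $\Omega(x-y)|x-y|^{-n}$ that satisfy \eqref{standard}, with $\Omega$ homogeneous of degree $0$ and $\Omega(\theta_0)\ne0$ at a Lebesgue point $\theta_0$ of the unit sphere. These are covered by Definition \ref{nondeg}, with $x=y+\rho\theta_0$. In this section $K$ is non-degenerate.

\subsection{A key lemma}
The next lemma takes the place of the complex median method.

\begin{lem}\label{test}
There is a constant $\kappa$ such that for every $Q\in\D$ there are functions $f_Q,g_Q$ with disjoint compact supports, $|f_Q|,|g_Q|\le\one_{\kappa Q}$, and
\[
\omega_1(b;Q)\lesssim|Q|^{-1}|\la C_{T,b}f_Q,g_Q\ra| .
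\]
\end{lem}

\begin{proof}
Let $I=7Q$ have center $y_0$ and diameter $d$, and let $L\ge4$. Choose $x_0$ with $|x_0-y_0|\ge Ld$ such that $K_0=K(x_0,y_0)$ satisfies $|K_0|\ge c_0^{-1}(Ld)^{-n}$. The size estimate forces $|x_0-y_0|\lesssim Ld$. Let $J$ be the translate of $I$ with center $x_0$. By \eqref{standard},
\[
|K(x,y)-K_0|\lesssim\frac{d^\alpha}{(Ld)^{n+\alpha}}\lesssim L^{-\alpha}|K_0|,\qquad x\in J,\ y\in I.
\]
Fix $L$, independent of $Q$, so large that $|K/K_0-1|\le1/6$ on $J\times I$. Then $I$ and $J$ have disjoint closures and lie in a fixed dilate $\kappa Q$, and $|K_0||I||J|\gtrsim|Q|$.

Let $\Delta=\fint_J\fint_I|b(y)-b(x)|\,dy\,dx$, which is finite. By the triangle inequality,
\[
\Delta\le\fint_I|b-b_J|+|b_I-b_J|+\fint_J|b_I-b| .
\]
Each of these three terms has the form
\begin{equation}\label{form}
\Big|\fint_J\fint_I(b(y)-b(x))f(y)\overline{g(x)}\,dy\,dx\Big|,\qquad|f|\le\one_I,\quad|g|\le\one_J .
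\end{equation}
Indeed, for the first take $g=\one_J$ and $f$ with $(b-b_J)f=|b-b_J|$ on $I$. The third is symmetric, and for the second take $f=\one_I$ and $g=\one_J$. So for some pair $f_Q,g_Q$ the expression \eqref{form} is at least $\Delta/3$. Inserting the factor $K(x,y)/K_0$ changes it by at most $\Delta/6$. By \eqref{off} this means that
\[
\frac{|\la C_{T,b}f_Q,g_Q\ra|}{|K_0||I||J|}\ge\frac\Delta6 .
\]
Finally, $\omega_1(b;Q)\le2\fint_I|b-b_J|\le2\Delta$ by \eqref{osc}.
\end{proof}

We can now establish \eqref{L}.

\begin{prop}\label{lower}
If $C_{T,b}$ is compact, then \eqref{L} holds for all $t>0$. Consequently, for $1<p<\infty$,
\[
\|\omega_1(b)\|_{\ell_p}\lesssim\|C_{T,b}\|_{S_p},\qquad\|\omega_1(b)\|_{\ell_{p,\infty}}\lesssim\|C_{T,b}\|_{S_{p,\infty}} .
\]
\end{prop}

\begin{proof}
The singular value decomposition gives $C_{T,b}=\sum_{s_j>t}s_j\la\,\cdot\,,u_j\ra v_j+E$, with unit vectors $u_j,v_j$ and $\|E\|\le t$. Put
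\[
h=\sum_{s_j>t}s_j\,Mu_j\,Mv_j .
\]
Then $\int h\lesssim\sum_{s_j>t}s_j$, since $M$ is bounded on $L_2$. For every $x\in Q$ we have $|\la f_Q,u_j\ra|\le|\kappa Q|\,Mu_j(x)$ and $|\la v_j,g_Q\ra|\le|\kappa Q|\,Mv_j(x)$. Also $|\la Ef_Q,g_Q\ra|\le t|\kappa Q|$. So Lemma \ref{test} yields
\[
\omega_1(b;Q)\le C_1\Big(t+|Q|\inf_Qh\Big)
\]
for a constant $C_1$. Thus $\omega_1(b;Q)>2C_1t$ implies $|Q|\inf_Qh>t$, and Lemma \ref{count} gives \eqref{L} with $C=2C_1$. The norm estimates follow from Lemma \ref{scalar} with $u=1$ and any $v>p$.
\end{proof}

\subsection{Proof of the necessity of Theorem \ref{strong}}
Lemma \ref{besov} and Proposition \ref{lower} give
\[
\|b\|_{\pmb{B}_p}\approx\|\omega_1(b)\|_{\ell_p}\lesssim\|C_{T,b}\|_{S_p},\qquad1<p<\infty .
\]
Now let $n\ge2$ and $C_{T,b}\in S_q$ with $0<q\le n$. Then $C_{T,b}\in S_n$, so $b\in\pmb{B}_n(\R^n)$. Let $(\varphi_\varepsilon)$ be an approximate identity of nonnegative functions in $C_c^\infty(\R^n)$. By Minkowski's inequality $\varphi_\varepsilon*b\in\pmb{B}_n(\R^n)$, hence $\omega_1(\varphi_\varepsilon*b)\in\ell_n$. For any $a\in\ell_n$, dominated convergence shows that $t^n\#\{i:a_i>t\}\to0$ as $t\to0$. By Lemma \ref{sobolev}(2), each $\varphi_\varepsilon*b$ is constant, and therefore so is $b$. \qed

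\section{Weak-type Schatten class of commutators}\label{sec:weak}

Theorem \ref{weak} follows from the same two propositions.

\subsection{Proof of the sufficiency of Theorem \ref{weak}}
By Lemma \ref{sobolev}(1), $\omega_{2n}(b)\in\ell_{n,\infty}\subset\ell_{2n}$. Since $p_0<2\le n<2n$, Proposition \ref{upper} with $r=2n$ and Lemma \ref{scalar} give
\[
\|C_{T,b}\|_{S_{n,\infty}}\lesssim\|\omega_{2n}(b)\|_{\ell_{n,\infty}}\lesssim\|\nabla b\|_{L_n},
\]
which is Theorem \ref{weak}(1). \qed

\subsection{Proof of the necessity of Theorem \ref{weak}}
Let $\tau_zf=f(\cdot-z)$. The operator $\tau_zT\tau_{-z}$ satisfies our hypotheses with the same constants as $T$, and its commutator with $M_{\tau_zb}$ is $\tau_zC_{T,b}\tau_{-z}$. So Proposition \ref{lower} gives
\[
\sup_{z\in\R^n}\|\omega_1(\tau_zb)\|_{\ell_{n,\infty}}\lesssim\|C_{T,b}\|_{S_{n,\infty}}.
\]
With $\varphi_\varepsilon$ as above, we have $\omega_1(\varphi_\varepsilon*b;Q)\le\int\varphi_\varepsilon(z)\,\omega_1(\tau_zb;Q)\,dz$. Since $n>1$, the quasi-norm $\|a\|_{\ell_{n,\infty}}$ is equivalent to the norm $\sup_{\mathcal E}(\#\mathcal E)^{1/n-1}\sum_{Q\in\mathcal E}|a_Q|$, where $\mathcal E$ runs over the finite nonempty subsets of $\D$. The bound therefore passes to averages, and Lemma \ref{sobolev}(2) yields
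\[
\|\nabla(\varphi_\varepsilon*b)\|_{L_n}\lesssim\|\omega_1(\varphi_\varepsilon*b)\|_{\ell_{n,\infty}}\lesssim\|C_{T,b}\|_{S_{n,\infty}} .
\]
As $\varepsilon\to0$, the gradients $\nabla(\varphi_\varepsilon*b)$ converge to $\nabla b$ as distributions. By weak compactness in $L_n$, we conclude that $\nabla b\in L_n$, with the same bound. \qed

\section{Complex medians}\label{sec:median}

The argument below is the classical rotation argument for quartering a planar mass, followed by a passage to the limit. We claim no novelty for it; see \cite{BG}.

\begin{proof}[Proof of Theorem \ref{median}]
We may assume that $\mu(I)=1$, and regard $b$ as a complex random variable $Z$. Let $\Gamma_1,\dots,\Gamma_4$ be the closed coordinate quadrants. We look for $c\in\C$ and $\theta\in\R$ such that $\mathbb P(e^{-\mathrm i\theta}(Z-c)\in\Gamma_j)\ge1/4$ for all $j$.

Suppose first that $Z$ has an everywhere positive density. Then $\mathbb P(\operatorname{Re}(e^{-\mathrm i\theta}Z)\ge m)$ is continuous in $(\theta,m)$ and strictly decreasing in $m$. So it equals $1/2$ at a unique $m=m(\theta)$, which depends continuously on $\theta$. Put
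\[
P_\theta=\{z:\operatorname{Re}(e^{-\mathrm i\theta}z)\ge m(\theta)\},\qquad q(\theta)=\mathbb P(Z\in P_\theta\cap P_{\theta+\pi/2}).
\]
The function $q$ is continuous. Since $P_\theta$ and $P_{\theta+\pi}$ are the two sides of one line, $q(\theta)+q(\theta+\pi/2)=1/2$. Hence $q(\theta)=1/4$ for some $\theta$, and then all four quadrants $P_{\theta+j\pi/2}\cap P_{\theta+(j+1)\pi/2}$ have probability $1/4$.

In general, apply this to $Z_k=Z+G/k$, where $G$ is a standard complex Gaussian variable independent of $Z$. We obtain centers $c_k$ and angles $\theta_k\in[0,2\pi]$. Choose $R$ with $\mathbb P(|Z|+|G|\le R)>3/4$. For each $k$ the disc $\{|z|\le R\}$ meets all four quadrants associated with $Z_k$, hence both lines, so $|c_k|\le\sqrt2R$. Along a subsequence, $c_k\to c$ and $\theta_k\to\theta$, and so $e^{-\mathrm i\theta_k}(Z_k-c_k)\to e^{-\mathrm i\theta}(Z-c)$ pointwise. As $\Gamma_j$ is closed, Fatou's lemma gives
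\[
\mathbb P\big(e^{-\mathrm i\theta}(Z-c)\in\Gamma_j\big)\ge\limsup_k\mathbb P\big(e^{-\mathrm i\theta_k}(Z_k-c_k)\in\Gamma_j\big)=\frac14 .\qedhere
\]
\end{proof}

\end{document}
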